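\documentclass{article}
\usepackage{amsmath, amssymb, amsfonts}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newenvironment{proof}{\medskip
\noindent {\bf Proof.}}{\hfill \rule{.5em}{1em}\mbox{}\bigskip}
\def\bcp{{\mathbb C \mathbb P}}

\begin{document}

\title{On the Gursky--LeBrun Theorem for Einstein\\
Manifolds of Non-Negative Sectional Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gursky and LeBrun proved that a compact oriented Einstein $4$-manifold with
non-negative sectional curvature and non-trivial, positive-definite
intersection form is $\bcp_2$, with a multiple of the Fubini--Study metric.
We give a shorter proof, in which one linear equation and the maximum
principle take the place of the Yamabe problem.
\end{abstract}

\section{Introduction}

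An {\em Einstein metric} is a Riemannian metric $g$ whose Ricci tensor
satisfies
$$r=\lambda g$$
for some constant $\lambda$. In dimension $4$, the round $S^4$, the
Fubini--Study $\bcp_2$, and the product of two equal round $2$-spheres are all
Einstein, and all have non-negative sectional curvature. Gursky and LeBrun
\cite{GL} showed that the second example can be recognized from its
intersection form.

\begin{main}\label{A}
Let $(M,g)$ be a compact oriented Einstein $4$-manifold whose sectional
curvature is non-negative. If $b_+(M)>0$ and $b_-(M)=0$, then $(M,g)$ is
isometric to $\bcp_2$ with a constant multiple of the Fubini--Study metric.
\end{main}

Here $b_+$ and $b_-$ count the positive and negative eigenvalues of the
intersection form on $H^2(M,{\mathbb R})$, and all manifolds are smooth,
connected, and without boundary. They obtained Theorem \ref{A} from an
inequality between the Euler characteristic $\chi$ and the signature
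$\tau=b_+-b_-$.

\begin{main}\label{B}
Let $(M,g)$ be a compact oriented Einstein $4$-manifold whose sectional
curvature is non-negative. If neither half $W^{\pm}$ of the Weyl curvature
vanishes identically, then
$$\frac{15}{4}\,|\tau(M)|<\chi(M)\leq 9.$$
\end{main}

The purpose of this note is to prove both theorems by simpler means.

The hard step in \cite{GL} is Gursky's sharp lower bound \cite{G} for the $L^2$
norm of $W^+$, which is Theorem \ref{gap} below. It is deduced there from the
fact that an Einstein metric minimizes the Yamabe functional. That fact is a
sharp Sobolev inequality at the critical exponent, and comes either from
Obata's theorem \cite{obata} and the solution of the Yamabe problem, or from a
theorem of Ilias \cite{ilias}. The proof in \cite{GL} also uses a cut-off near
the zeros of $W^+$, the real-analyticity of Einstein metrics, and, for the
case of equality, Derdzi\'nski's theorem on conformally K\"ahler metrics.

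The same lower bound underlies the recent work of Cheng \cite{cheng} and of
Gursky and Malchiodi \cite{GM} on positive sectional curvature. It is also one
step of the much longer argument in the OpenAI preprints \cite{OA1,OA2}, which
announce the complete classification. The proofs of the bound given in
\cite{cheng} and \cite{OA1} again use the sharp Sobolev inequality and a
regularization of $|W^+|$.

None of these tools is needed here. When $r=3g$, the function
$u=(|W^+|/\sqrt6)^{1/3}$ satisfies $(\Delta+2)u\leq 2u^4$ away from its zeros.
Rather than use $u$ as a test function, we solve the linear equation
$$(\Delta+2)v=2u^4.$$
The maximum principle gives $v>0$ and $v\geq u$, so the scalar curvature $s$ of
$v^2g$ satisfies $0\leq s\leq 2\sqrt6\,|W^+|$. Because this bound is two-sided,
it can be squared and inserted in the Gauss--Bonnet formula, and the sharp
estimate follows at once.

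This comparison argument is the new ingredient. The outline of the proof,
Lemma \ref{K}, and the differential inequality for $u$ come from \cite{GL,G}.
The comparison of Gauss--Bonnet integrands within a conformal class is a
familiar device of Gursky's \cite{G94}; Cheng \cite{cheng} applies it to a
Yamabe minimizer. The closest precedent for our choice of metric appears to be
\cite[Proposition 3.6]{GKS}, where Gursky, Kelleher and Streets prescribe the
scalar curvature in terms of curvature norms by means of a first
eigenfunction, for use in Yang--Mills index estimates.

Apart from textbook facts, we quote two results, both also quoted in
\cite{GL}. One is the Weitzenb\"ock formula (\ref{weitz}). The other is
Hitchin's classification of self-dual Einstein metrics, which enters the proof
of Theorem \ref{A} only in its last step, and that of Theorem \ref{B} not at
all.

\section{The Curvature of Einstein 4-Manifolds}\label{local}

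On an oriented Riemannian $4$-manifold, the Hodge star splits the $2$-forms as
$\Lambda^2=\Lambda^+\oplus\Lambda^-$. We view $W^\pm$ as a trace-free symmetric
endomorphism of $\Lambda^\pm$, so that $|W^\pm|^2$ is the sum of the squares of
its eigenvalues. We write $s$ for the scalar curvature, $z$ for the trace-free
Ricci tensor, and $\Delta=d^*d$ for the non-negative Laplacian.

An Einstein metric with $s>0$ can be rescaled so that $r=3g$ and $s=12$. Its
curvature operator is then
$${\cal R}=(1+W^+)\oplus(1+W^-).$$
Set $w_\pm=|W^\pm|/\sqrt6$. The triples of real numbers with sum $0$ and sum of
squares $6w^2$ form the circle
$$\Big(2w\cos\theta,\;\; 2w\cos(\theta+\tfrac{2\pi}{3}),\;\;
2w\cos(\theta+\tfrac{4\pi}{3})\Big),\qquad\theta\in{\mathbb R}.$$
The product of the three entries is $2w^3\cos3\theta$, and one of the three
angles lies in $[\frac{2\pi}{3},\frac{4\pi}{3}]$ modulo $2\pi$. Hence
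\begin{equation}\label{alg}
\det W^\pm\leq 2w_\pm^3,\qquad \lambda_{\min}(W^\pm)\leq -w_\pm .
\end{equation}

\begin{lemma}\label{K}
If $r=3g$ and the sectional curvature is non-negative, then $w_++w_-\leq2$
everywhere.
\end{lemma}

\begin{proof}
Let $\varphi^\pm\in\Lambda^\pm_x$ be unit eigenvectors for the least
eigenvalues of $W^\pm$. The unit $2$-form $\varphi=(\varphi^++\varphi^-)/\sqrt2$
satisfies $\varphi\wedge\varphi=0$, and so represents a $2$-plane. By
(\ref{alg}), the sectional curvature of this plane is
$\langle{\cal R}\varphi,\varphi\rangle\leq 1-\frac12(w_++w_-)$.
\end{proof}

If $M$ is compact, every metric on $M$ satisfies the Gauss--Bonnet and
signature formulas \cite{bes}
\begin{align}
8\pi^2\chi&=\int_M\Big(|W^+|^2+|W^-|^2+\frac{s^2}{24}-\frac{|z|^2}{2}\Big)d\mu,
\label{gb}\\
12\pi^2\tau&=\int_M\big(|W^+|^2-|W^-|^2\big)d\mu .\label{sig}
\end{align}
When $r=3g$, let $V$ be the volume and put $E_\pm=\int_M w_\pm^2\,d\mu$. The
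formulas then read
\begin{equation}\label{top}
\chi=\frac{3}{4\pi^2}(E_++E_-+V),\qquad \tau=\frac{1}{2\pi^2}(E_+-E_-).
\end{equation}

\begin{lemma}\label{upper}
Suppose that $M$ is compact, $r=3g$, and the sectional curvature is
non-negative. If neither $W^+$ nor $W^-$ vanishes identically, then
$E_++E_-<4V$.
\end{lemma}

\begin{proof}
Lemma \ref{K} gives $w_+^2+w_-^2\leq4$, with equality only where $(w_+,w_-)$ is
$(2,0)$ or $(0,2)$. If equality held everywhere, the continuous map $(w_+,w_-)$
would be constant, since $M$ is connected. One of $W^\pm$ would then vanish
identically.
\end{proof}

\section{The $L^2$ Estimate}\label{global}

For an Einstein metric, the second Bianchi identity gives
$\nabla^aW^+_{abcd}=0$. This equation implies Derdzi\'nski's Weitzenb\"ock
formula \cite{derdz}, \cite[16.73]{bes}
\begin{equation}\label{weitz}
\tfrac12\Delta|W^+|^2+|\nabla W^+|^2+\frac s2|W^+|^2=18\det W^+ .
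\end{equation}
It also implies a refined Kato inequality \cite{GL,yang}. We include an
elementary proof of the latter; a more detailed form of the same quaternionic
calculation appears in \cite[\S2]{OA1}.

\begin{lemma}\label{sub}
Let $(M,g)$ be an oriented $4$-manifold with $r=3g$, and let $u=w_+^{1/3}$. On
the open set where $u>0$, the function $u$ is smooth and
$$(\Delta+2)u\leq 2u^4.$$
\end{lemma}

\begin{proof}
Write $W=W^+$ and $w=w_+$, and fix a point $x$ with $w(x)>0$. Choose a local
orthonormal frame $\omega_1,\omega_2,\omega_3$ of $\Lambda^+$ which
diagonalizes $W$ at $x$ and has vanishing covariant derivative there. The forms
$\sqrt2\,\omega_i$ act on $T^*_xM$ as anticommuting orthogonal complex
structures $J_i$. After changing the sign of $\omega_3$ if necessary, we have
$J_1J_2=J_3$.

Write $W=\sum W_{ij}\,\omega_i\otimes\omega_j$, and let
$X_{ij}=X_{ji}=(dW_{ij})_x$. The Bianchi identity says that
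$\sum_iJ_iX_{ij}=0$ for $j=1,2,3$. Apply $J_j$ to the $j$th equation, and set
$Y_1=J_1X_{23}$, $Y_2=J_2X_{31}$, $Y_3=J_3X_{12}$. The result is
$$X_{11}=Y_3-Y_2,\qquad X_{22}=Y_1-Y_3,\qquad X_{33}=Y_2-Y_1,$$
so that $\sum|X_{ii}|^2=3\sum|Y_i|^2-|\sum Y_i|^2\leq3\sum|Y_i|^2$. Since
$|W|\,d|W|=\sum W_{ii}X_{ii}$ at $x$, the Cauchy--Schwarz inequality now gives
$$|\nabla W|^2=\sum|X_{ii}|^2+2\sum|Y_i|^2\geq\frac53\sum|X_{ii}|^2
\geq\frac53\,\big|d|W|\big|^2=10\,|dw|^2 .$$
Insert this and (\ref{alg}) in (\ref{weitz}). As
$\frac12\Delta|W|^2=6w\Delta w-6|dw|^2$, we obtain
$$w\Delta w+\tfrac23|dw|^2\leq 6w^2(w-1).$$
With $w=u^3$, the left side is $3u^5\Delta u$ and the right side is
$6u^5(u^4-u)$.
\end{proof}

We can now prove the gap theorem of \cite{G,GL}.

\begin{thm}\label{gap}
If $(M,g)$ is a compact oriented $4$-manifold with $r=3g$ and
$W^+\not\equiv0$, then $E_+\geq V$. Equality forces $\nabla W^+\equiv0$.
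\end{thm}

\begin{proof}
Let $u=w_+^{1/3}$. The function $u^4=w_+^{4/3}$ is Lipschitz, and
$\Delta+2:C^{2,\alpha}(M)\to C^{0,\alpha}(M)$ is an isomorphism for
$0<\alpha<1$. So there is a $C^2$ function $v$ with
$$(\Delta+2)v=2u^4 .$$
The right side is non-negative and not identically zero, so $v>0$ by the strong
maximum principle.

We claim that $u\leq v$. If not, $u-v$ has a positive maximum at some point.
There $u>v>0$, so $u$ is smooth nearby, and $\Delta(u-v)\geq0$ at that point.
Thus $(\Delta+2)(u-v)>0$ there, which contradicts Lemma \ref{sub}.

The metric $\hat g=v^2g$ has volume form $d\hat\mu=v^4d\mu$ and scalar
curvature
$$\hat s=v^{-3}(6\Delta+12)v=12\,u^4v^{-3}.$$
Formula (\ref{gb}) applies to $\hat g$, as one sees by approximating $v$ in
$C^2$ by smooth functions. The integrals of $|W^\pm|^2$ are conformally
invariant, so comparing (\ref{gb}) for $g$ and for $\hat g$ gives
$$6V+\frac12\int_M|\hat z|^2d\hat\mu=\int_M\frac{\hat s^2}{24}\,d\hat\mu
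=6\int_M\frac{u^8}{v^2}\,d\mu\leq6\int_Mu^6\,d\mu=6E_+ .$$
This proves the inequality.

If $E_+=V$, then $\hat z=0$, and $u=v$ wherever $u>0$. The non-empty set
$\{u>0\}=\{u=v\}$ is then both open and closed, so $u=v$ is smooth and positive
on $M$. Thus $\hat g$ is a smooth Einstein metric, and $\hat s=12u$ is
constant. Since $E_+=V$, we have $w_+\equiv1$, and (\ref{weitz}) and
(\ref{alg}) give $|\nabla W^+|^2=18\det W^+-36\leq0$.
\end{proof}

Reversing the orientation gives the same statement for $W^-$ and $E_-$.

\section{Proofs of the Main Theorems}

An Einstein metric of non-negative sectional curvature is either flat or has
$s>0$. In particular, if its Weyl curvature is not identically zero, we may
rescale it so that $r=3g$.

\setcounter{main}{1}
\begin{main}
Let $(M,g)$ be a compact oriented Einstein $4$-manifold whose sectional
curvature is non-negative. If neither $W^+$ nor $W^-$ vanishes identically,
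then $\frac{15}{4}|\tau(M)|<\chi(M)\leq9$.
\end{main}

\begin{proof}
Rescale so that $r=3g$, and orient $M$ so that $\tau\geq0$. By (\ref{top}),
$$4\chi-15\tau=\frac{3}{2\pi^2}\Big[\,3\,(4V-E_+-E_-)+10\,(E_--V)\Big].$$
The first term in the bracket is positive by Lemma \ref{upper}, and the second
is non-negative by Theorem \ref{gap}. Hence $\chi>\frac{15}{4}|\tau|$.

Bishop's volume comparison theorem gives
$V\leq\mbox{Vol}(S^4)=8\pi^2/3$. So (\ref{top}) and Lemma \ref{upper} yield
$\chi<15V/(4\pi^2)\leq10$.
\end{proof}

For the last step we recall the theorem of Hitchin \cite{hit} and of Friedrich
and Kurke \cite{FK}; see \cite[Theorem 13.30]{bes}. {\em A compact oriented
Einstein $4$-manifold with $s>0$ and $W^-\equiv0$ is, after rescaling,
isometric to the round $S^4$ or to the Fubini--Study $\bcp_2$.}

\setcounter{main}{0}
\begin{main}
Let $(M,g)$ be a compact oriented Einstein $4$-manifold whose sectional
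curvature is non-negative. If $b_+(M)>0$ and $b_-(M)=0$, then $(M,g)$ is
isometric to $\bcp_2$ with a constant multiple of the Fubini--Study metric.
\end{main}

\begin{proof}
Here $\tau=b_+\geq1$, so $\chi=2-2b_1+\tau\leq3\tau$. By Theorem \ref{B}, one
of $W^\pm$ vanishes identically. Since $\tau>0$, formula (\ref{sig}) shows that
$W^+\not\equiv0$. Hence $W^-\equiv0$ and $s>0$. Hitchin's theorem applies, and
$S^4$ is excluded because $\tau\neq0$.
\end{proof}

\section{Volumes and Einstein Constants}

Since Theorem \ref{gap} is sharp, the same method recovers the bounds on
Einstein constants in \cite{G,GL}. A metric with $r=3g$ has Einstein constant
$3\sqrt V$ once it is rescaled to unit volume, so we state these bounds in
terms of $V$.

\begin{cor}
Let $M$ be $S^4$ or $\bcp_2$, and let $V_0$ be the volume of its standard
metric, scaled to have Einstein constant $3$. If $g$ is a metric on $M$ with
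$r=3g$ which is not isometric to the standard one, then $V<V_0/3$. If moreover
$M=S^4$ and $g$ has non-negative sectional curvature, then $V>V_0/5$.
\end{cor}

\begin{proof}
Orient $M$ so that $b_-=0$. By Hitchin's theorem, $W^-\not\equiv0$. If $W^-$
were parallel, a simple eigenvalue of it would determine a parallel line
subbundle of $\Lambda^-$. As $M$ is simply connected, this would give a
non-zero parallel anti-self-dual $2$-form, contrary to $b_-=0$. So $E_->V$ by
Theorem \ref{gap}. Computing $2\chi-3\tau$ from (\ref{top}) for both metrics,
we find that $V_0=2E_-+V>3V$.

On $S^4$ we have $\tau=0$, so $E_+=E_->0$. If the sectional curvature is
non-negative, (\ref{top}) and Lemma \ref{upper} give $V_0=E_++E_-+V<5V$.
\end{proof}

\end{document}
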